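\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbb{B}^{N}}
\newcommand{\rn}{\mathbb{R}^{N}}
\newcommand{\inth}{\int_{\bn}}
\newcommand{\intr}{\int_{\rn}}

\title[The log-perturbed Br\'ezis--Nirenberg problem]{A short proof of existence and non-existence for the log-perturbed Br\'ezis--Nirenberg problem on the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation
\[
\Delta_{\bn}u+\la u+|u|^{p-1}u+\theta u\ln u^2=0
\]
on the hyperbolic space, with $N\ge4$, $\la\in\R$ and $1<p\le 2^\star-1$. Ghosh, Joseph and Karmakar showed that it has a positive ground state if $\theta>0$, and no positive $H^1$-solution if $\theta<0$. We give a short proof of their theorem. A single minimization yields existence for all exponents, including the critical one. Non-existence follows by touching a solution from below with the first eigenfunction of a ball. This shows more: for $\theta<0$, every positive solution is bounded below by an explicit positive constant.
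\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This note concerns the way in which the sign of $\theta$ decides whether the equation
\begin{equation}\label{E}
\Delta_{\bn}u+\la u+|u|^{p-1}u+\theta u\ln u^2=0\quad\text{in }\bn
\end{equation}
has a positive solution of finite energy. Here $\bn$ is the hyperbolic $N$-space, $\Delta_{\bn}$ is its Laplace--Beltrami operator, and $\la,\theta\in\R$. We assume that $1<p\le 2^\star-1$, where $2^\star=\frac{2N}{N-2}$. For $N=2$ this is to be read as $1<p<\infty$.

We write $dV$ for the hyperbolic volume element and $\|\cdot\|_\sigma$ for the norm of $L^\sigma(\bn)$. The bottom of the spectrum of $-\Delta_{\bn}$ is
\begin{equation}\label{la1}
\la_1=\inf_{u\in C_c^\infty(\bn)\setminus\{0\}}\frac{\|\nabla u\|_2^2}{\|u\|_2^2}=\frac{(N-1)^2}{4}.
\end{equation}
The completion of $C_c^\infty(\bn)$ in the norm $\|\nabla u\|_2$ is $H^1(\bn)$. Its completion in the norm $(\|\nabla u\|_2^2-\la_1\|u\|_2^2)^{1/2}$ is a larger space, denoted by $\mathcal H^1(\bn)$.

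\begin{Def}
A \emph{solution} of \eqref{E} is a function $u\in H^1_{\rm loc}(\bn)$ such that, for every $\phi\in C_c^\infty(\bn)$,
\[
\inth\langle\nabla u,\nabla\phi\rangle\,dV=\inth\big(\la u+|u|^{p-1}u+\theta u\ln u^2\big)\phi\,dV .
\]
\end{Def}

The nonlinearity is locally H\"older continuous and has at most critical growth. By standard local regularity theory (\cite{BK}, \cite[Appendix B]{Struwe}), every solution is therefore of class $C^2$, and it is smooth where it is positive.

We prove two theorems. The first is the main theorem of Ghosh, Joseph and Karmakar \cite{GJK}. A \emph{ground state} is a solution that minimizes the energy on the Nehari set; see Section \ref{prelim}.

\begin{Th}\label{main}
Suppose that $N\ge4$, $1<p\le2^\star-1$ and $\la\in\R$.
\begin{itemize}
\item[(a)] For $\theta>0$, equation \eqref{E} has a positive classical ground state solution in $H^1(\bn)$.
\item[(b)] For $\theta<0$, no positive solution of \eqref{E} belongs to $H^1(\bn)$.
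\end{itemize}
\end{Th}

Part (b) is contained in the second theorem, which assumes nothing about the solution at infinity.

\begin{Th}\label{main2}
Suppose that $N\ge2$, $\la\in\R$ and $\theta<0$. Every positive solution $u$ of \eqref{E} satisfies
\begin{equation}\label{lower}
u\ge\exp\Big(\frac{\la-\la_1}{2|\theta|}\Big)\quad\text{in }\bn .
\end{equation}
In particular, $u$ belongs neither to $H^1(\bn)$ nor to $\mathcal H^1(\bn)$.
\end{Th}

The lower bound in \cite{GJK} decays like $(1-|x|^2)^{(N-1)/2}$ and is stated for $\mathcal H^1$-solutions. The bound \eqref{lower} implies it, and also implies all the non-existence results of that paper.

\medskip

We now recall the earlier work on which this note draws. Br\'ezis and Nirenberg \cite{BN} solved the critical problem on Euclidean domains by pushing the energy level below $\frac1NS^{N/2}$, where $S$ is the Sobolev constant. Below that level, the Br\'ezis--Lieb lemma \cite{BL} restores compactness. Deng, He, Pan and Zhong \cite{DHPZ} carried out this scheme for the logarithmic perturbation on bounded domains. We take from them the idea of shrinking the support of the test function when $N=4$. On $\bn$, the case $\theta=0$ was treated by Mancini and Sandeep \cite{MS}.

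For $\Delta u+au\ln u+bu=0$ with $a<0$, positive lower bounds are known on manifolds with Ricci curvature bounded below; see Wang and Wang \cite[Theorem 1.1]{WW} and the references there. Their proof uses Moser iteration, and their constant depends on $\nabla b$. In \eqref{E} the coefficient $b=\la+u^{p-1}$ involves the unknown. We use instead the classical eigenfunction comparison of Barta \cite{Barta}, which needs only a differential inequality.

The only earlier proof of Theorem \ref{main} that we know is the one in \cite{GJK}. We keep its Nehari framework, which comes from Shuai \cite{Shuai}, and its use of symmetrization. The simplification lies in three places.
\begin{itemize}
\item \emph{The energy level.} In \cite{GJK}, the expansions of \cite{DHPZ} for the logarithmic term are quoted and then corrected for a conformal weight. We pass to $\rn$ by a volume-preserving map, as Nguyen \cite{Nguyen} does for Poincar\'e--Sobolev inequalities, so that this term carries no weight. A pointwise bound then replaces the expansions.
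\item \emph{Compactness.} In \cite{GJK}, the subcritical problem is solved first, with the help of a logarithmic Sobolev inequality. The critical problem is reached by a limit in $p$ and a uniform estimate above $L^{2^\star}$. We minimize once, for all $p$, and need none of these steps.
\item \emph{Non-existence.} A comparison at one point replaces the barriers, the Picone and Caccioppoli inequalities and the interaction estimates of \cite{GJK}.
\end{itemize}

Section \ref{prelim} sets up the variational problem. Section \ref{level} estimates the critical level, and Section \ref{existence} proves Theorem \ref{main}(a). Section \ref{nonexistence} proves Theorems \ref{main2} and \ref{main}(b), and can be read first.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
We put $q=p+1$ and $0\ln0=0$. The letter $C$ denotes positive constants that may change from line to line. Until the end of Section \ref{existence} we assume that $N\ge4$ and $\theta>0$.

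\subsection{The ball model and radial functions}
We realize $\bn$ as the unit ball with the metric $4(1-|x|^2)^{-2}dx^2$. Let $\rho$ be the hyperbolic distance to the origin, and let $B_R=\{\rho<R\}$. In polar coordinates, $dV=\sinh^{N-1}\!\rho\,d\rho\,d\omega$.

Let $s=s(\rho)$ be the radius of the Euclidean ball that has the same volume as $B_\rho$:
\[
s^N=N\int_0^\rho\sinh^{N-1}t\,dt .
\]
Since $t^{N-1}\le\sinh^{N-1}t\le\sinh^{N-1}t\cosh t$, we have $\rho\le s\le\sinh\rho$. Hence
\[
1\le\frac{ds}{d\rho}=\Big(\frac{\sinh\rho}{s}\Big)^{N-1}\le\Big(\frac{\sinh s}{s}\Big)^{N-1}.
\]
We say that radial functions $u$ on $\bn$ and $v$ on $\rn$ \emph{correspond} if $u(\rho)=v(s(\rho))$. In that case
\begin{equation}\label{equi}
\inth F(u)\,dV=\intr F(v)\,dy
\end{equation}
whenever either side is defined. The bounds on $ds/d\rho$ give $\|\nabla u\|_2^2\ge\intr|\nabla v|^2dy$ and, with $C=C(N)$,
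\begin{equation}\label{grad}
\|\nabla u\|_2^2\le\intr(1+C|y|^2)|\nabla v|^2\,dy\qquad\text{if $v=0$ for $|y|\ge1$.}
\end{equation}

\subsection{Framework}
Let
\[
G(t)=\la t^2+\theta t^2\ln t^2,\qquad X=\{u\in H^1(\bn)\setminus\{0\}:\ G(u)\in L^1(\bn)\}.
\]
The function $G$ is of class $C^1$, and $G\le0$ near $0$. Consequently, for every $\sigma>2$,
\begin{equation}\label{G}
G(t)\le C_\sigma|t|^\sigma\qquad(t\in\R).
\end{equation}
For $u\in X\cup\{0\}$ we define
\begin{gather*}
Q(u)=\|\nabla u\|_2^2-\inth G(u)\,dV,\qquad I(u)=Q(u)-\|u\|_q^q,\\
M(u)=\frac\theta2\|u\|_2^2+\Big(\frac12-\frac1q\Big)\|u\|_q^q .
\end{gather*}
The energy of \eqref{E} is $J=\frac12I+M$, that is,
\[
J(u)=\frac12\|\nabla u\|_2^2-\frac\la2\|u\|_2^2-\frac1q\|u\|_q^q-\frac\theta2\inth u^2(\ln u^2-1)\,dV .
\]
The Nehari set and the ground state level are
\[
\mathcal N=\{u\in X:\ I(u)=0\},\qquad d_p=\inf_{\mathcal N}J=\inf_{\mathcal N}M .
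\]
In \cite{GJK} the infimum is taken over the radial elements of $\mathcal N$. Our minimizer will be radial, so it is a ground state in that sense too.

\subsection{Basic tools}
We use the following classical facts.

\medskip
\noindent\textbf{$\bullet$ The Sobolev inequality} \cite{Aubin,Talenti}. Let $S$ be the best constant in $S\|v\|_{L^{2^\star}(\rn)}^2\le\|\nabla v\|_{L^2(\rn)}^2$. The extremal
\[
U(y)=\Big(1+\frac{|y|^2}{N(N-2)}\Big)^{-\frac{N-2}2}
\]
satisfies $\intr|\nabla U|^2dy=\intr U^{2^\star}dy=A$, where $A:=S^{N/2}$. Passing to corresponding functions, we obtain
\begin{equation}\label{Sob}
S\|u\|_{2^\star}^2\le\|\nabla u\|_2^2\qquad\text{for radial }u\in H^1(\bn).
\end{equation}
By \eqref{la1} and H\"older's inequality, such functions also satisfy $\|u\|_q\le C\|\nabla u\|_2$.

\medskip
\noindent\textbf{$\bullet$ Symmetrization} \cite{Baernstein}. Call a function \emph{symmetric decreasing} if it is non-negative, radial and non-increasing in $\rho$. For every $u\in H^1(\bn)$ there is a symmetric decreasing $u^*\in H^1(\bn)$, equimeasurable with $|u|$, such that $\|\nabla u^*\|_2\le\|\nabla u\|_2$.

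\medskip
\noindent\textbf{$\bullet$ Radial compactness} (compare \cite{Strauss}). A bounded sequence of symmetric decreasing functions in $H^1(\bn)$ is precompact in $L^\sigma(\bn)$ for $2<\sigma<2^\star$. Indeed, Rellich's theorem applies on each $B_R$. Outside $B_R$ such a function satisfies $u\le\|u\|_2|B_R|^{-1/2}$, so $\int_{\bn\setminus B_R}u^\sigma dV\le\|u\|_2^\sigma|B_R|^{1-\sigma/2}$, which is uniformly small for large $R$.

\medskip
\noindent\textbf{$\bullet$ The Br\'ezis--Lieb lemma} \cite{BL}. If $(u_n)$ is bounded in $L^q$ and $u_n\to u$ a.e., then $\|u_n\|_q^q=\|u\|_q^q+\|u_n-u\|_q^q+o(1)$.

\subsection{Preliminary results}
For $u\in X$ and $t>0$, direct substitution gives
\begin{align}
J(tu)&=\frac{t^2}2Q(u)-\frac{t^q}q\|u\|_q^q+\frac\theta2t^2(1-\ln t^2)\|u\|_2^2,\label{Jt}\\
t^{-2}I(tu)&=Q(u)-t^{q-2}\|u\|_q^q-\theta\|u\|_2^2\ln t^2 .\label{It}
\end{align}
In particular, $\frac{d}{dt}J(tu)=I(tu)/t$.

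\begin{Lem}\label{ray}
Each $u\in X$ has exactly one positive multiple in $\mathcal N$. If $I(u)<0$, then $M(u)>d_p$.
\end{Lem}

\begin{proof}
The right side of \eqref{It} decreases strictly from $+\infty$ to $-\infty$, so it has exactly one zero $t$. If $I(u)<0$, then $t<1$, and $d_p\le M(tu)<M(u)$.
\end{proof}

\begin{Lem}\label{EL}
If $u\in\mathcal N$ is symmetric decreasing and $J(u)=d_p$, then $u$ is a positive classical solution of \eqref{E}.
\end{Lem}

\begin{proof}
Fix $\phi\in C_c^\infty(\bn)$ and put $u_\tau=u+\tau\phi$. Since $\phi$ has compact support and $|G'(t)|\le C(1+|t|^p)$, we have $u_\tau\in X$ for small $\tau$, and $Q(u_\tau)$, $\|u_\tau\|_q^q$ and $\|u_\tau\|_2^2$ are $C^1$ functions of $\tau$. The $t$-derivative of \eqref{It} is negative. The implicit function theorem therefore gives a $C^1$ function $t(\tau)$ with $t(0)=1$ and $t(\tau)u_\tau\in\mathcal N$. By minimality and \eqref{Jt},
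\[
0=\frac{d}{d\tau}\Big|_{\tau=0}J\big(t(\tau)u_\tau\big)=t'(0)I(u)+\frac{d}{d\tau}\Big|_{\tau=0}J(u+\tau\phi).
\]
As $I(u)=0$, this is the weak form of \eqref{E}. Thus $u$ is a solution, and $u\in C^2$.

Positivity follows from Osgood's uniqueness argument. Clearly $u(0)>0$. Suppose that $u(\rho)$ has a first zero $\rho_0>0$. Then $u'(\rho_0)=0$, because $u\ge0$. So $E=u^2+u'^2$ is positive on $(0,\rho_0)$ and tends to $0$ at $\rho_0$. For small $E$ we have $u|\ln u^2|\le\sqrt E\,|\ln E|$. Hence the equation
\[
u''+(N-1)\coth\rho\;u'+\la u+u^p+\theta u\ln u^2=0
\]
gives $|E'|\le CE\ln(1/E)$ in a left neighbourhood of $\rho_0$. There $\ln\ln(1/E)$ has a bounded derivative and yet tends to $+\infty$, which is impossible.
\end{proof}

\section{An upper bound for $d_{2^\star-1}$}\label{level}

In this section $q=2^\star$, and the constants $C$ depend only on $N$. The idea is that, on a bubble supported in a ball of radius $r$, the logarithmic term is at least as large as a linear term with coefficient of order $\theta\ln(1/r)$.

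Fix a smooth radial function $\eta$ on $\rn$ with $0\le\eta\le1$, equal to $1$ for $|y|\le\frac12$ and to $0$ for $|y|\ge1$. For large $R$ put
\[
w(y)=\eta(y/R)\,U(y),\qquad m=\intr w^2\,dy .
\]
If $N\ge5$, then $U\in L^2(\rn)$. If $N=4$, then $U^2=64|y|^{-4}+O(|y|^{-6})$ at infinity. Hence, with $\beta=64\,|\mathbb S^3|$,
\begin{equation}\label{mass}
C^{-1}\le m\le C\quad(N\ge5),\qquad m=\beta\ln R+O(1)\quad(N=4).
\end{equation}

\begin{Lem}\label{bubble}
For all large $R$,
\begin{gather}
\intr|\nabla w|^2dy\le A+CR^{2-N},\qquad\intr w^{2^\star}dy\ge A-CR^{-N},\label{b1}\\
\intr|y|^2|\nabla w|^2dy\le Cm,\qquad-\intr w^2\ln w^2\,dy\le(2\ln R+C)\,m.\label{b2}
\end{gather}
\end{Lem}

\begin{proof}
We have $w=U$ for $|y|\le R/2$, and $|y||\nabla w|\le CU\le C|y|^{2-N}$ everywhere. Integration over $|y|>R/2$ gives \eqref{b1}. Since $U$ is radially decreasing,
\[
\intr|y|^2|\nabla w|^2dy\le C\int_{|y|<R}U^2dy\le2^NC\int_{|y|<R/2}U^2dy\le2^NCm .
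\]

It remains to bound the logarithmic term. If $N\ge5$, it suffices to note that $-w^2\ln w^2\le CU^{7/4}\in L^1(\rn)$. If $N=4$, then $w^2\le64|y|^{-4}<1/e$ for $|y|\ge4$. The function $-t\ln t$ increases on $[0,1/e]$, so $-w^2\ln w^2\le64|y|^{-4}\ln|y|^4$ for such $y$. By \eqref{mass},
\[
-\int_{\R^4}w^2\ln w^2\,dy\le C+4\beta\int_1^R\frac{\ln s}{s}\,ds=C+2\beta(\ln R)^2\le(2\ln R+C)\,m.\qedhere
\]
\end{proof}

\begin{Lem}\label{threshold}
We have $d_{2^\star-1}<\frac1NS^{N/2}$.
\end{Lem}

\begin{proof}
Let $r\in(0,1)$ and $\epsilon=r/R$. The function $v(y)=\epsilon^{1-N/2}w(y/\epsilon)$ vanishes for $|y|\ge r$. Let $u$ be the corresponding function on $\bn$. It is Lipschitz with compact support, so $u\in X$. Put $\delta=\|u\|_2^2=\epsilon^2m$. By \eqref{mass}, as $R\to\infty$ with $r$ fixed,
\[
\delta\to0\qquad\text{and}\qquad\frac{R^{2-N}}{\delta}=\frac{R^{4-N}}{r^2m}\to0 .
\]
So for $R$ large, depending on $r$, Lemma \ref{bubble}, \eqref{equi} and \eqref{grad} give
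\begin{gather*}
\|\nabla u\|_2^2\le A+C\delta,\qquad\|u\|_{2^\star}^{2^\star}\ge A-\delta,\\
\inth u^2\ln u^2\,dV=(N-2)\,\delta\ln\frac Rr+\epsilon^2\intr w^2\ln w^2\,dy\ge\Big(2\ln\frac1r-C\Big)\delta .
\end{gather*}
The last step uses $N-2\ge2$. Since $\theta>0$ and $C$ does not depend on $r$, we can fix $r$ so small that
\[
Q(u)\le A-(\theta+1)\delta\qquad\text{for all large }R.
\]
Now we use Lemma \ref{ray}, formula \eqref{Jt} and the inequality $t^2(1-\ln t^2)\le1$:
\begin{align*}
d_{2^\star-1}\le\sup_{t>0}J(tu)
&\le\sup_{t>0}\Big[\frac{t^2}2\big(A-(\theta+1)\delta\big)-\frac{t^{2^\star}}{2^\star}(A-\delta)\Big]+\frac{\theta\delta}2\\
&=\frac1N\,\frac{\big(A-(\theta+1)\delta\big)^{N/2}}{(A-\delta)^{(N-2)/2}}+\frac{\theta\delta}2
=\frac{A-\delta}{N}+O(\delta^2).
\end{align*}
This is less than $A/N$ when $R$ is large.
\end{proof}

\section{$\theta>0$: A positive ground state}\label{existence}

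\begin{proof}[Proof of Theorem \ref{main}(a)]
\textbf{Step 1: Bounds.} Take a minimizing sequence in $\mathcal N$ and symmetrize it. This produces symmetric decreasing functions $u_n\in X$ with $I(u_n)\le0$ and $M(u_n)\to d_p$. In particular, $\|u_n\|_q$ is bounded. By the Sobolev inequality, $I(u_n)\le0$ and \eqref{G},
\[
C^{-1}\|u_n\|_q^2\le\|\nabla u_n\|_2^2\le\|u_n\|_q^q+\inth G(u_n)\,dV\le C\|u_n\|_q^q .
\]
Thus $(u_n)$ is bounded in $H^1(\bn)$, the integrals $\inth G(u_n)\,dV$ are bounded, and $\inf_n\|u_n\|_q>0$.

\medskip
\noindent\textbf{Step 2: Passage to the limit.} Along a subsequence, $u_n$ converges to a symmetric decreasing function $u$ weakly in $H^1(\bn)$, a.e., and strongly in $L^\sigma(\bn)$ for $2<\sigma<2^\star$. We may also assume that the limits
\[
a=\lim_{n\to\infty}\|\nabla(u_n-u)\|_2^2,\qquad b=\lim_{n\to\infty}\|u_n-u\|_q^q
\]
exist. Fix $\sigma\in(2,2^\star)$. Fatou's lemma, applied to $C_\sigma u_n^\sigma-G(u_n)\ge0$, shows that $G(u)\in L^1(\bn)$ and
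\[
\inth G(u)\,dV\ge\limsup_{n\to\infty}\inth G(u_n)\,dV .
\]
Weak convergence gives $\|\nabla u_n\|_2^2\to\|\nabla u\|_2^2+a$ and $\|u\|_2\le\liminf\|u_n\|_2$. The Br\'ezis--Lieb lemma gives $\|u_n\|_q^q\to\|u\|_q^q+b$. Therefore
\begin{equation}\label{split}
I(u)\le b-a,\qquad M(u)+\Big(\frac12-\frac1q\Big)b\le d_p .
\end{equation}

\medskip
\noindent\textbf{Step 3: The limit is a minimizer.} Suppose that $b>0$. Then $q=2^\star$, and \eqref{split} and Lemma \ref{threshold} give $b\le Nd_p<S^{N/2}$. By \eqref{Sob},
\[
a\ge S\,b^{1-2/N}>b .
\]
Hence $I(u)<0$. In particular $u\ne0$, and Lemma \ref{ray} gives $M(u)>d_p$. This contradicts \eqref{split}.

So $b=0$, and $u\ne0$ by Step 1. By \eqref{split} we have $I(u)\le0$ and $M(u)\le d_p$, and Lemma \ref{ray} forces $I(u)=0$. Thus $u\in\mathcal N$ and $J(u)=M(u)=d_p$. By Lemma \ref{EL}, $u$ is a positive classical ground state.
\end{proof}

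\begin{Rem}
This $u$ has the least energy among all non-zero solutions $z\in H^1(\bn)$, because each of them lies in $\mathcal N$. To see this, test the equation for $z$ with $\chi_kz$, where $\chi_k=\min\{1,(k-\rho)^+\}$. We obtain $\inth\chi_kG(z)\,dV\to\|\nabla z\|_2^2-\|z\|_q^q$ as $k\to\infty$. The positive part of $G(z)$ is integrable by \eqref{G}, so monotone convergence gives $G(z)\in L^1(\bn)$ and $I(z)=0$.
\end{Rem}

\section{$\theta<0$: A uniform lower bound and non-existence}\label{nonexistence}

We now let $N\ge2$ and $\theta<0$.

\begin{proof}[Proof of Theorems \ref{main2} and \ref{main}(b)]
Let $u$ be a positive solution, and fix $x\in\bn$ and $R>0$. Let $\mu_R$ be the first Dirichlet eigenvalue of a geodesic ball $B$ of radius $R$, and let $\varphi>0$ be its eigenfunction, normalized by $\max\varphi=1$. After moving $B$ by an isometry, we may assume that $x\in B$ and $\varphi(x)=1$.

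The quotient $u/\varphi$ tends to $+\infty$ at $\partial B$, so it attains its minimum $t>0$ at some $y\in B$. The function $u-t\varphi$ is non-negative in $B$ and vanishes at $y$. Hence $\Delta_{\bn}(u-t\varphi)(y)\ge0$, and
\[
\big(\la+\theta\ln u(y)^2\big)u(y)\le-\Delta_{\bn}u(y)\le-t\Delta_{\bn}\varphi(y)=\mu_R\,u(y).
\]
As $\theta<0$, this says that $\ln u(y)\ge(\la-\mu_R)/(2|\theta|)$. Therefore
\[
u(x)\ge t\varphi(x)\ge t\varphi(y)=u(y)\ge\exp\Big(\frac{\la-\mu_R}{2|\theta|}\Big).
\]
By \eqref{la1}, $\mu_R\to\la_1$ as $R\to\infty$. This proves \eqref{lower}.

Since $\bn$ has infinite volume, $u\notin L^\sigma(\bn)$ for every finite $\sigma$. In particular $u\notin H^1(\bn)$, which is Theorem \ref{main}(b). Finally, the Poincar\'e--Sobolev inequality of \cite{MS} states that $\|z\|_{p+1}^2\le C(\|\nabla z\|_2^2-\la_1\|z\|_2^2)$ for $z\in C_c^\infty(\bn)$. Thus $\mathcal H^1(\bn)\subset L^{p+1}(\bn)$, and $u\notin\mathcal H^1(\bn)$.
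\end{proof}

\begin{Rem}
It is enough to assume that $u\ge0$ and $u\not\equiv0$. For $\theta<0$ such a solution is superharmonic near any of its zeros, so it is positive by the strong maximum principle. On the other hand, non-existence does require some condition at infinity. If $\la\le-1$, then $\la+t^{p-1}+\theta\ln t^2$ vanishes at some $t\in(0,1]$, and the constant $t$ solves \eqref{E}.
\end{Rem}

\end{document}
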